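\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\di}{\Diamond}
\newcommand{\bo}{\Box}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\KK}{\mathbf{K}\times\mathbf{K}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The Succinctness of Extended Frege over Frege in Non-classical Logics via a Formula Size Game}
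\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the formula size game of Hella and Vilander to prove lower bounds on the size of proofs. A winning strategy of the second player shows that an axiom, although not valid on a given frame, has only true instances of small size in a suitable model on that frame. In this way we obtain an unconditional exponential gap between Frege and extended Frege systems for the product modal logic $\KK$. We prove such a gap also for a superintuitionistic logic with one additional axiom, and for its least and greatest modal companions. To our knowledge, these are the first modal or superintuitionistic logics for which the two systems have been separated.
\end{abstract}

\section{Introduction}

The length of proofs in modal and intuitionistic logics has received much attention in the last twenty years; see \cite{hrubesmodal,hrubesint,hrubes,jerabek,jalali}, and \cite{krajicek} for general background. Given two proof systems for the same logic, a basic question is whether some theorems have much shorter proofs in one than in the other. We call the first system \emph{exponentially more succinct} than the second if there are formulas $\tau_n$ that have proofs of size polynomial in $n$ in the first system, but require size $2^{\Omega(n)}$ in the second.

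The best known instance of this question concerns \emph{Frege} systems, which are ordinary Hilbert-style calculi, and \emph{extended Frege} systems, in which a formula may be abbreviated by a new variable. For classical logic it has been open since the work of Cook and Reckhow \cite{cookreckhow}, and no superpolynomial lower bound is known for either system.

More is known for non-classical logics. Hrube\v{s} \cite{hrubesmodal,hrubesint,hrubes} proved exponential lower bounds for $\mathbf{K}$, $\Sfour$ and intuitionistic logic $\IPC$, among others. Je\v{r}\'abek \cite{jerabek} extended them to transitive modal and superintuitionistic logics of unbounded branching, and showed that in these logics substitution Frege has an exponential speed-up over extended Frege. Jalali \cite{jalali} obtained lower bounds for substructural logics. However, these results bound the number of lines in a proof. They therefore apply to Frege and extended Frege alike, and cannot separate them. In connection with \cite{jerabek}, Je\v{r}\'abek raised the problem of separating the two systems for \emph{some} logic. As far as we know, this problem has remained open.

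A separation requires a method that is sensitive to the difference between the length of a formula and the number of its distinct subformulas. Formula size games are such a method. They go back to Adler and Immerman \cite{adlerimmerman}. Hella and Vilander \cite{hellavilander}, building on \cite{hellavaananen}, gave a version for modal logic in which the size bound is a part of the position. At a binary connective the first player, S, divides the remaining size between two subgames, and the second player, D, selects one of them. Games of this kind have been used to compare the succinctness of languages; see \cite{french,hellavilander,pfau}.

In the present paper we apply the game to proofs. The difficulty is that a proof need not contain a formula expressing any prescribed property. In particular, if the theorem to be proved describes a structure with the help of auxiliary variables, then the proof can use these variables as short names. We construct theorems that describe a structure from the outside, so that no such names are available inside it. We then falsify the theorem in a model where an axiom can fail only through a formula that tells apart two particular points of the structure. The game shows that every such formula is exponentially long. Hence every Frege proof contains an exponentially long formula, however many lines it has.

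We give two applications. The first is to $\KK$, the basic two-dimensional modal logic, which is decidable and has a simple finite axiomatization \cite{gabbayshehtman}. The second stays within the class of logics studied in \cite{jerabek}. It concerns a superintuitionistic logic, designed for the purpose, and its modal companions over $\Sfour$ and $\Grz$. In all cases extended Frege is exponentially more succinct than Frege. The gap cannot be more than exponential, since abbreviations can be unfolded at exponential cost. Our results do not settle the question for classical logic, $\IPC$, $\mathbf{K}$ or $\Sfour$ themselves.

Several ingredients have earlier sources. Models whose points can be told apart only by exponentially long modal formulas were given by Figueira and Gor\'{\i}n \cite{figueira}, and exponential gaps caused by repeated subformulas appear in \cite{french,bks,pfau}. G\"oller, Jung and Lohrey \cite{gjl} used one dimension of $\KK$ to control trees in the other. Our second example uses the Rieger--Nishimura ladder \cite{nishimura} as a counter driven by an axiom. Ladders play this role in the undecidable calculi of Shehtman and Chagrov; see \cite{cz}.

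\section{Preliminaries}

In this section we fix the logics, the proof systems and the measures of size. We refer to \cite{cz} for Kripke semantics and for the standard facts quoted below.

\subsection*{Logics and proof systems}

Formulas are built from variables and $\bot$ using $\land$, $\lor$ and $\to$. In the modal case we also have $\bo$, or two operators $\bo_1$ and $\bo_2$ interpreted by relations $R_1$ and $R_2$. The symbols $\neg$, $\top$, $\leftrightarrow$ and $\di_i$ are abbreviations.

The logic $\KK$ is obtained from the minimal normal bimodal logic by adding the axioms
\[
\di_1\di_2p\to\di_2\di_1p,\qquad
\di_2\di_1p\to\di_1\di_2p,\qquad
\di_1\bo_2p\to\bo_2\di_1p .
\]
It is the logic of all products of two Kripke frames \cite{gabbayshehtman}. By contraposition it also contains $\di_2\bo_1p\to\bo_1\di_2p$ and $\bo_1\bo_2p\leftrightarrow\bo_2\bo_1p$.

An intuitionistic model is a partial order together with a valuation that assigns an upset to each variable. We say that $u$ \emph{sees} $v$ if $u\le v$. The G\"odel translation $\Tr$ puts $\bo$ in front of each variable and each implication. A formula $\phi$ is true at a point of an intuitionistic model if and only if $\Tr(\phi)$ is true there in the modal sense. The least and the greatest modal companion of the logic $\IPC+\alpha$ are $\Sfour\oplus\Tr(\alpha)$ and $\Grz\oplus\Tr(\alpha)$. The axioms of $\Grz$ are valid on every partial order without infinite strictly ascending chains.

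\begin{definition}
Let $L$ be a logic given by finitely many axioms. An \emph{$L$-Frege proof} is a sequence of formulas, each of which is a substitution instance of an axiom or follows from earlier ones by modus ponens or, in the modal case, necessitation.

An \emph{extended $L$-Frege proof} may also contain lines $q\leftrightarrow\psi$, where the variable $q$ occurs neither in $\psi$, nor in an earlier line, nor in the last line.
\end{definition}

Our results are unaffected if we use another finite complete set of axioms and derivable rules. Indeed, every inference of one such system can be replaced by an instance of a fixed derivation in the other, which changes all sizes by at most a constant factor.

\subsection*{Formula size}

The \emph{size} of a formula or a proof is the number of symbols in it. By $\lf(\phi)$ we denote the number of \emph{leaves} of $\phi$, that is, of occurrences of variables and $\bot$. Thus the size of $\phi$ is at least $\lf(\phi)$, and $\lf(\Tr(\phi))=\lf(\phi)$.

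For the upper bounds we use the following standard observation.

\begin{lemma}\label{dag}
If $\phi$ has an $L$-Frege proof containing $N$ distinct subformulas, then it has an extended $L$-Frege proof of size polynomial in $N$ and the size of $\phi$.
\end{lemma}
\begin{proof}
Introduce a variable $q_\psi$ for each subformula $\psi$ of the proof, defined in terms of the variables of its immediate subformulas. For each line $\psi$ in turn, $q_\psi$ has a derivation of bounded size from these definitions and the variables of the earlier lines. Finally, derive $q_\psi\leftrightarrow\psi$ for the subformulas $\psi$ of $\phi$, from the inside out.
\end{proof}

\subsection*{Separating sets by formulas}

Let $\sA$ and $\sB$ be sets of points of a Kripke model. A modal formula \emph{separates} $\sA$ from $\sB$ if it is true at all points of $\sA$ and false at all points of $\sB$. We write $R_i[\sA]$ for the set of all $R_i$-successors of points of $\sA$. An \emph{$R_i$-choice function} on $\sA$ maps each point of $\sA$ to one of its $R_i$-successors.

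A \emph{literal} is a variable, a negated variable, $\top$ or $\bot$. Every modal formula $\phi$ is equivalent to a formula in \emph{negation normal form}, built from literals by $\land$, $\lor$, $\di_i$ and $\bo_i$, that has $\lf(\phi)-1$ binary connectives.

\section{The formula size game}

We first recall the game of Hella and Vilander \cite{hellavilander}. The only change is that we allow several accessibility relations.

\begin{definition}
Let $\sA$ and $\sB$ be sets of points of a Kripke model, and let $m,k\in\mathbb{N}$. The game $\FS_{m,k}(\sA,\sB)$ is played by S and D, starting from the position $(m,k,\sA,\sB)$. In such a position S may make one of the following moves.
\begin{itemize}
\item \emph{Left splitting.} S writes $m=m_1+m_2$, $k=k_1+k_2+1$ and $\sA=\sA_1\cup\sA_2$. Then D picks $l\in\{1,2\}$, and the next position is $(m_l,k_l,\sA_l,\sB)$.
\item \emph{Left successor.} If $m>0$, S picks a relation $R_i$ and an $R_i$-choice function $f$ on $\sA$. The next position is $(m-1,k,f(\sA),R_i[\sB])$.
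\item \emph{Right splitting} and \emph{right successor} are the same moves with the roles of $\sA$ and $\sB$ exchanged.
\end{itemize}
S wins as soon as a literal separates the first set of the position from the second. D wins if S has not won and cannot move.
\end{definition}

Each move decreases $m+k$, so every play is finite. We need one direction of the characterization theorem of \cite{hellavilander}.

\begin{theorem}[Hella and Vilander]\label{game}
If $\sA$ is separated from $\sB$ by a formula in negation normal form with at most $m$ modal operators and at most $k$ binary connectives, then S has a winning strategy in $\FS_{m,k}(\sA,\sB)$.
\end{theorem}
\begin{proof}
We use induction on the formula. If it is a literal, S has won. For $\psi_1\lor\psi_2$, S makes a left splitting move, where $\sA_l$ consists of the points of $\sA$ satisfying $\psi_l$, and gives each side enough resources for $\psi_l$. For $\di_i\psi$, S makes a left successor move, choosing successors that satisfy $\psi$. In both cases an immediate subformula separates the sets of the next position. The cases of $\land$ and $\bo_i$ are dual.
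\end{proof}

Next we prove a criterion for D to win. It only asks us to analyse successor moves. Splitting moves are then handled uniformly, by means of the choice that D has in them.

\begin{definition}
Let $\sim$ be a symmetric relation on the points of a model. A \emph{$\sim$-defence} is a set $\DD$ of pairs of nonempty sets of points such that the following hold for all $(A,B)\in\DD$.
\begin{enumerate}[(D1)]
\item $u\sim v$ for all $u\in A$ and $v\in B$.
\item $(B,A)\in\DD$.
\item For every $R_i$-choice function $f$ on $A$ there is $(A',B')\in\DD$ with $A'\subseteq f(A)$ and $B'\subseteq R_i[B]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
Let $\sim_0,\sim_1,\dots$ be symmetric relations on the points of a model, each relating only points that satisfy the same variables. Assume that whenever $u\sim_{j+1}v$, the pair $(\{u\},\{v\})$ belongs to some $\sim_j$-defence. If $u\sim_jv$, then $u$ and $v$ agree on all formulas $\phi$ with $\lf(\phi)<2^j$.
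\end{theorem}
\begin{proof}
By Theorem \ref{game} and the symmetry of $\sim_j$, it suffices to prove the following claim by induction on $j$: if $u\in\sA$, $v\in\sB$, $u\sim_jv$ and $k+1<2^j$, then D has a winning strategy in $\FS_{m,k}(\sA,\sB)$ for every $m$. For $j=0$ the claim is vacuous.

Let $j>0$, and let $\DD$ be a $\sim_{j-1}$-defence containing $(\{u\},\{v\})$. D maintains the condition that for the current position $(m,k,\sA,\sB)$ there is $(A,B)\in\DD$ with $A\subseteq\sA$ and $B\subseteq\sB$. By (D1), no literal separates the sets of such a position. By (D2) and (D3), successor moves preserve the condition.

Suppose that S makes a left splitting move, where without loss of generality $k_1\le k_2$. If $A\cap\sA_1=\emptyset$, then $A\subseteq\sA_2$, and D preserves the condition by picking $l=2$. Otherwise D picks $l=1$. By (D1), the sets $\sA_1$ and $\sB$ contain two $\sim_{j-1}$-related points. Moreover, $k_1+1\le(k+1)/2<2^{j-1}$. Thus D wins by the induction hypothesis. Right splitting moves are symmetric.
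\end{proof}

\section{Succinctness of extended Frege over Frege in $\KK$}

In this section we prove the exponential gap for $\KK$. Throughout, $n\ge2$.

\subsection{A theorem with a short proof}

We use the variables $a,d,e,r_0,\dots,r_n,s_0,\dots,s_n$, and write $a^1:=a$ and $a^0:=\neg a$. Define
\[
\vartheta_0:=e,\qquad
\vartheta_{h+1}:=\di_1(a^0\land\vartheta_h)\land\di_1(a^1\land\vartheta_h).
\]
Thus $\vartheta_n$ says that there is a binary $R_1$-tree of height $n$ whose two branches at each node are labelled $a^0$ and $a^1$, and whose leaves satisfy $e$. It has exponential size, but only $O(n)$ distinct subformulas. It will occur in the proof of our theorem, but not in the theorem itself.

Let $\gamma_n$ be the conjunction of the following formulas, for all $b\in\{0,1\}$ and $h,i<n$:
\begin{gather}
\di_2a^b\to a^b,\qquad \di_2e\to e,\qquad d\to\bo_2d,\label{rigid}\\
r_0\to\neg e,\qquad r_{h+1}\to\bo_1(a^0\to r_h)\lor\bo_1(a^1\to r_h),\label{negative}\\
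s_n\to\bo_1^n(d\to e),\qquad
s_i\to\di_2\bigl(s_{i+1}\land\bo_1^i(d\to\di_1(d\land a^b))\bigr).\label{positive}
\end{gather}
Intuitively, \eqref{negative} says that there is no such binary tree, while \eqref{positive} uses the second dimension to trace out its branches with the marker $d$.

\begin{lemma}\label{global}
The formula $\neg(r_n\land\di_2(s_0\land d))$ has a $\KK$-Frege derivation from the assumption $\gamma_n$, with unrestricted use of necessitation, in which the numbers of lines and of distinct subformulas are polynomial in $n$.
\end{lemma}
\begin{proof}
Write $\chi_h^b:=\di_1(a^b\land\vartheta_h)$. First we derive
\begin{equation}\label{pull}
\di_2\vartheta_h\to\vartheta_h\qquad\text{and}\qquad\di_2\chi_h^b\to\chi_h^b
\end{equation}
by induction on $h$. The first formula for $h=0$ is in \eqref{rigid}. Given the first formula for $h$, commutativity and \eqref{rigid} yield
\[
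\di_2\chi_h^b\to\di_1\di_2(a^b\land\vartheta_h)\qquad\text{and}\qquad
\di_1\di_2(a^b\land\vartheta_h)\to\chi_h^b .
\]
The first formula for $h+1$ then follows, since $\vartheta_{h+1}=\chi^0_h\land\chi^1_h$.

Second, \eqref{negative} gives $r_h\to\neg\vartheta_h$ by induction on $h$.

Third, we derive $s_i\to\bo_1^i(d\to\vartheta_{n-i})$ by downward induction on $i$. The case $i=n$ is in \eqref{positive}. Let $i<n$ and $h=n-i-1$. The induction hypothesis and \eqref{positive} give $s_i\to\di_2\bo_1^i(d\to\chi_h^b)$. Applying $\di_2\bo_1p\to\bo_1\di_2p$ a total of $i$ times, we get $s_i\to\bo_1^i\di_2(d\to\chi_h^b)$. By $d\to\bo_2d$ and \eqref{pull}, this yields $s_i\to\bo_1^i(d\to\chi_h^b)$. Combining the cases $b=0$ and $b=1$ completes the step.

For $i=0$ we have $s_0\land d\to\vartheta_n$. Hence $\di_2(s_0\land d)\to\vartheta_n$ by \eqref{pull}, and the claim follows from $r_n\to\neg\vartheta_n$. Each of the $O(n)$ induction steps consists of $O(n)$ instances of fixed derivations, applied to formulas already constructed. This gives the bounds.
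\end{proof}

Let $N$ be the number of lines in this derivation, and put
\[
\Gamma_k:=\bigwedge_{i+j\le k}\bo_1^i\bo_2^j\gamma_n,\qquad
\tau_n:=\Gamma_N\to\neg(r_n\land\di_2(s_0\land d)).
\]
The size of $\tau_n$ is polynomial in $n$.

\begin{lemma}\label{upperKK}
The formula $\tau_n$ has an extended $\KK$-Frege proof of size polynomial in $n$.
\end{lemma}
\begin{proof}
Since $\bo_1$ and $\bo_2$ commute, the formulas $\Gamma_{k+1}\to\Gamma_k\land\bo_1\Gamma_k\land\bo_2\Gamma_k$ for $k<N$ have proofs of polynomial size. Using them, we prove $\Gamma_k\to\phi_k$ for $k=1,\dots,N$, where $\phi_k$ is the $k$th line of the derivation of Lemma \ref{global}. The resulting Frege proof of $\tau_n$ has polynomially many distinct subformulas, so Lemma \ref{dag} applies.
\end{proof}

\subsection{Construction of the models}

We now build a model that falsifies $\tau_n$ and comes very close to being a product.

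\begin{definition}
Let $T$ be the following tree of height $n$, with root $\eps$. Each node has a \emph{type}, which is $\tC$ (complete), $\tG_0$ or $\tG_1$. Each node other than the root also has a \emph{bit}, $0$ or $1$. The root is complete. A node at depth less than $n$ has infinitely many children with each combination of bit and type, with one exception: a node of type $\tG_b$ has no complete child with bit $b$.

The \emph{height} of a node is $n$ minus its depth. We write $x\preceq y$ if $x$ is $y$ or an ancestor of $y$. The tree $T^-$ is obtained from $T$ by deleting the complete children of $\eps$ with bit $0$, together with their descendants.
\end{definition}

\begin{definition}
The model $\M_n$ has the domain $(T\times T)\cup(T^-\times\{*\})$. The $R_1$-successors of $(x,y)$ are the points $(x',y)$ of the domain such that $x'$ is a child of $x$. For $y\in T$, the $R_2$-successors of $(x,y)$ are the points $(x,y')$ such that $y'$ is a child of $y$. The only $R_2$-successor of $(x,*)$ is $(x,\eps)$. At the point $(x,y)$,
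\begin{itemize}
\item $a$ is true iff $x$ has bit $1$;
\item $e$ is true iff $x$ is complete and has height $0$;
\item $d$ is true iff $y\in T$ and $x\preceq y$;
\item $r_h$ is true iff $y=*$, $x$ has height $h$, and $x$ is either $\eps$ or not complete;
\item $s_i$ is true iff $x=\eps$ and $y$ is a complete node of depth $i$.
\end{itemize}
All other variables are false everywhere.
\end{definition}

\begin{lemma}\label{falseKK}
The formula $\tau_n$ is false at $(\eps,*)$.
\end{lemma}
\begin{proof}
The formula $r_n\land\di_2(s_0\land d)$ is true at $(\eps,*)$. So it suffices to check that $\gamma_n$ is true at all points.

The formulas \eqref{rigid} hold because $a$ and $e$ depend only on $x$, and $x\preceq y$ is inherited by the children of $y$. The formulas \eqref{negative} hold because a node of type $\tG_b$ has no complete child with bit $b$, and in $T^-$ the root has no complete child with bit $0$.

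For \eqref{positive}, let $y$ be a complete node of depth $i$. If $i=n$, then the only $x\preceq y$ of depth $n$ is $y$, and $e$ is true at $(y,y)$. If $i<n$, let $y'$ be a complete child of $y$ with bit $b$. Then $s_{i+1}$ is true at $(\eps,y')$. The only $x\preceq y'$ of depth $i$ is $y$, and $(y,y')$ has the $R_1$-successor $(y',y')$, which satisfies $d\land a^b$.
\end{proof}

Fix children $x_{\tC}$ and $x_{\tG}$ of $\eps$, both with bit $0$, of types $\tC$ and $\tG_0$ respectively.

\begin{lemma}\label{axiomsKK}
If $(x_{\tC},\eps)$ and $(x_{\tG},\eps)$ agree on $\psi$, then the instances of the three axioms of $\KK$ with $\psi$ in place of $p$ are true at all points of $\M_n$.
\end{lemma}
\begin{proof}
The set $T\times T$ is a generated subframe and a product, so the axioms are valid on it. Consider a point $(x,*)$. If $(x',*)$ is an $R_1$-successor of it, then $(x',\eps)$ is both the unique $R_2$-successor of $(x',*)$ and an $R_1$-successor of $(x,\eps)$. This verifies the first and the third axiom.

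For the second axiom, suppose that $\psi$ is true at $(x',\eps)$ for a child $x'$ of $x$. If $x'\in T^-$, then $(x',*)$ witnesses $\di_1\di_2\psi$. Otherwise $x=\eps$, and $x'$ is complete and has bit $0$. An automorphism of $T$ that preserves bits and types maps $x'$ to $x_{\tC}$. Acting on both coordinates, it preserves the model on $T\times T$, so $\psi$ is true at $(x_{\tC},\eps)$. By assumption $\psi$ is true at $(x_{\tG},\eps)$, and hence $(x_{\tG},*)$ is a witness.
\end{proof}

\subsection{Winning strategies in the product}

It remains to show that no short formula tells $(x_{\tC},\eps)$ from $(x_{\tG},\eps)$. Call $(x,y)\in T\times T$ an \emph{inner point} if $x\ne\eps$. The inner points form a generated submodel in which only $a$, $d$ and $e$ are ever true. We work in this submodel. Because of the marker $d$, a formula can relate the two coordinates, and we must show that this does not help it.

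Let $u=(x,y)$ be an inner point. Exactly one of three cases holds: $x\preceq y$, or $y\prec x$, or $x$ and $y$ are incomparable. In the last case we call $u$ \emph{loose}. The \emph{shape} of $u$ consists of the depths of $x$ and $y$ and the case that holds. The \emph{track} of $u$ is the path from $x$ to $y$ if $x\preceq y$, and the single node $x$ otherwise. Its last node is the \emph{end} of $u$.

\begin{definition}
For inner points we write $u\approx_hv$ if $u$ and $v$ have the same shape, corresponding nodes on their tracks have the same bit, and corresponding nodes of height less than $h$ also have the same type.

A triple $(u;v_0,v_1)$ is an \emph{$h$-fork} if the end of $u$ is complete and, for both $b\in\{0,1\}$, we have $u\approx_hv_b$ and the end of $v_b$ has type $\tG_b$. The fork is \emph{loose} if $u$ is loose.
\end{definition}

A step from $u=(x,y)$ to a successor $u'$ is \emph{new} if the track of $u'$ contains a node that is not on the track of $u$. This \emph{added} node is then the end of $u'$, and we say that the step is made \emph{from} its parent. Other steps are \emph{old}. The possibilities are as follows.
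\begin{itemize}
\item An $R_1$-step is old if $x\prec y$ and $x$ moves towards $y$. Then the track loses its first node. Every other $R_1$-step is new and is made from $x$.
\item An $R_2$-step is new if $x\preceq y$, and is then made from $y$. Every other $R_2$-step is old and leaves the track unchanged.
\end{itemize}
We will use four consequences of this list. Old steps do not change the end. Successors of loose points are loose. A new step made from a node other than the end leads to a loose point. For each $i$, at most one old $R_i$-step from a given point leads to a point that is not loose.

\begin{lemma}\label{copy}
Let $h\ge1$ and $u\approx_hv$, and let $u'$ be an $R_i$-successor of $u$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There is an $R_i$-successor $v'$ of $v$ with $u'\approx_hv'$. If the step to $u'$ is old, so is the step to $v'$. If it is new, the ends of $u'$ and $v'$ have the same type.
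\item The step to $u'$ is new and is made from a node whose counterpart on the track of $v$ has a different type. There are $R_i$-successors $v_0',v_1'$ of $v$ such that $(u';v_0',v_1')$ is an $(h-1)$-fork.
\end{enumerate}
Case (i) holds if the step is old. It also holds if the step is made from a node whose counterpart has a child with the bit and type of the added node.
\end{lemma}
\begin{proof}
An old step moves one coordinate towards the other, or moves $y$ to a node incomparable with $x$. A step of the same kind is available from $v$, and it gives (i).

Suppose that the step is new, is made from $z$, and adds a node with bit $b$. Let $\bar z$ be the counterpart of $z$. If $\bar z$ has a child with the bit and type of the added node, then it has one that is not on the track of $v$. Adding this child gives (i).

Otherwise the added node is complete, $\bar z$ has type $\tG_b$, and $z$ does not. Hence $z$ has height at least $h$, and its children have height at least $h-1$. The node $\bar z$ has children with bit $b$ of both types $\tG_0$ and $\tG_1$ outside the track of $v$. Adding them gives (ii).
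\end{proof}

\begin{lemma}\label{defenceKK}
Let $h\ge1$. The following pairs, together with their mirror images, form an $\approx_h$-defence:
\begin{enumerate}[(a)]
\item $(\{u\},\{v\})$, where $u\approx_{h+2}v$;
\item $(\{u\},\{v\})$, where $u\approx_{h+1}v$, and either both points are loose or their ends have the same type;
\item $(\{u\},\{v_0,v_1\})$, where $(u;v_0,v_1)$ is an $(h+1)$-fork that is not loose;
\item $(\{u\},\{v_0,v_1\})$, where $(u;v_0,v_1)$ is a loose $h$-fork.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (D1) and (D2) are clear, so we check (D3). Note that every $(h+1)$-fork is of kind (c) or (d). Lemma \ref{copy} also gives the following fact.
\begin{quote}
$(*)$ If two points are $\approx_{h+1}$-related and a step from one of them leads to a loose point, then the step can be answered so as to give a pair of kind (b) or (d).
\end{quote}

\emph{Kind (a).} By Lemma \ref{copy}, every step can be answered with a pair of kind (a) or an $(h+1)$-fork.

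\emph{Kind (b).} If the step leads to a loose point, we use $(*)$. Otherwise $u$ and $v$ are not loose, so their ends have the same type, and the step is either old or made from the end. Thus case (i) of Lemma \ref{copy} holds, and the new ends again have the same type. The result is of kind (b).

\emph{Kinds (c) and (d).} The choice function selects either a step from $u$, or steps from both $v_0$ and $v_1$. There are three cases.

Assume first that some selected step is new and is made from the end. If it is a step from $u$ adding a node with bit $b$, we answer from $v_{1-b}$, whose end has children of all types with bit $b$. If it is a step from $v_0$ or $v_1$, we answer from $u$, whose end is complete. In both situations case (i) of Lemma \ref{copy} gives two points whose ends have the same type. For a fork of kind (c) they are $\approx_{h+1}$-related. For a fork of kind (d) they are loose, so their tracks consist of their ends only, and again they are $\approx_{h+1}$-related. The result is of kind (b).

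Assume next that some selected step is new and is made from a node other than the end. Then the fork is of kind (c) and the step leads to a loose point, so $(*)$ applies.

Finally, assume that all selected steps are old. A step from $u$ is copied from both $v_0$ and $v_1$. The ends do not change, so we get a fork of kind (c) or (d). Now let steps from $v_0$ and $v_1$ be selected. If the fork is loose, they are $R_2$-steps, and any $R_2$-step from $u$ completes a fork of kind (d). If the fork is of kind (c) and one of the steps leads to a loose point, we use $(*)$. In the remaining situation, each of the two steps is the unique old $R_i$-step that leads to a point that is not loose. The corresponding step from $u$ then completes a fork of kind (c).
\end{proof}

\begin{theorem}\label{lowerKK}
Every $\KK$-Frege proof of $\tau_n$ contains a formula with at least $2^{\lfloor n/2\rfloor-1}$ leaves.
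\end{theorem}
\begin{proof}
Let $\sim_j$ be $\approx_{2j+1}$. Points related by $\approx_1$ agree on $a$, $d$ and $e$. By Lemma \ref{defenceKK}, the relations $\sim_j$ thus satisfy the assumptions of Theorem \ref{criterion}.

Put $j=\lfloor n/2\rfloor-1$. The nodes $x_{\tC}$ and $x_{\tG}$ have the same bit and height $n-1\ge2j+1$, so $(x_{\tC},\eps)\sim_j(x_{\tG},\eps)$. Hence these two points agree on all formulas with fewer than $2^j$ leaves.

Suppose that all lines of a proof have fewer than $2^j$ leaves. By Lemma \ref{axiomsKK}, all axiom instances in it are true at all points of $\M_n$. Modus ponens and necessitation preserve this property. By Lemma \ref{falseKK}, the last line is not $\tau_n$.
\end{proof}

Together with Lemma \ref{upperKK}, this gives our first separation.

\begin{corollary}
For the logic $\KK$, extended Frege is exponentially more succinct than Frege.
\end{corollary}

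\section{Succinctness of extended Frege over Frege in a superintuitionistic logic}

We now apply the same method to extensions of $\IPC$ and $\Sfour$. Again $n\ge2$.

\subsection{An axiom and a theorem with a short proof}

Write $p^+:=p\to q$ and $q^+:=p\lor q$, and define
\begin{align*}
\omega&:=\neg r\lor\neg\neg r,\qquad\qquad \rho:=s\lor(s\to\omega),\\
\nu(p,q)&:=(p\to q)\lor(q\to p)\lor(p^+\to q^+),\\
\lambda(p,q)&:=(\omega\to\nu(p^+,q^+))\to\bigl((\neg r\to\nu(p,q))\lor(\neg\neg r\to\nu(p,q))\bigr),\\
\alpha&:=\lambda(p^+,q^+)\to\lambda(p,q)\lor\rho .
\end{align*}
Since $\rho$ is a classical tautology, so is $\alpha$. Thus $L:=\IPC+\alpha$ is a consistent superintuitionistic logic.

Our theorems are $\sigma_n:=\delta_n\to\lambda(p_0,q_0)\lor\rho$, where $\delta_n$ is the formula
\[
\neg\neg r\to\Bigl(\nu(p_{n+1},q_{n+1})\land\bigwedge_{k\le n}\bigl((p_{k+1}\leftrightarrow(p_k\to q_k))\land(q_{k+1}\leftrightarrow p_k\lor q_k)\bigr)\Bigr).
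\]
The size of $\sigma_n$ is $O(n)$.

\begin{lemma}\label{upperL}
The formula $\sigma_n$ has an extended $L$-Frege proof of size polynomial in $n$. The same holds for $\Tr(\sigma_n)$ in $\Sfour\oplus\Tr(\alpha)$ and in $\Grz\oplus\Tr(\alpha)$.
\end{lemma}
\begin{proof}
Let $A_0:=p_0$, $B_0:=q_0$, $A_{k+1}:=A_k\to B_k$ and $B_{k+1}:=A_k\lor B_k$. The formulas $\lambda(A_{k+1},B_{k+1})\to\lambda(A_k,B_k)\lor\rho$ are instances of $\alpha$. Chaining them for $k\le n$ gives
\[
\lambda(A_{n+1},B_{n+1})\to\lambda(p_0,q_0)\lor\rho .
\]
In $\IPC$ we derive $\delta_n\land\neg\neg r\to(p_k\leftrightarrow A_k)\land(q_k\leftrightarrow B_k)$ for $k=0,\dots,n+1$ in turn. This yields $\delta_n\to(\neg\neg r\to\nu(A_{n+1},B_{n+1}))$, and hence $\delta_n\to\lambda(A_{n+1},B_{n+1})$. Thus we have proved $\sigma_n$ with polynomially many distinct subformulas, and Lemma \ref{dag} applies.

For the modal logics we translate this Frege proof line by line. First derive $\Tr(\psi)\leftrightarrow\bo\Tr(\psi)$ in $\Sfour$ for all its subformulas $\psi$, using a bounded number of lines for each. With these equivalences, the translation of an axiom instance follows by a fixed derivation from an instance of the translated axiom. Modus ponens is simulated using $\bo p\to p$. Now apply Lemma \ref{dag} again.
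\end{proof}

\subsection{Construction of the models}

\begin{definition}
The \emph{ladder} $\Lambda$ is the partial order on $\{t,w_0,w_1,\dots\}$ in which every point sees $t$, and $w_i$ sees $w_j$ if and only if $j=i$ or $j\le i-2$. For $k\in\mathbb{N}$ we define the upsets
\[
P_k:=\{t,w_{k+1}\}\cup\{w_j\mid j<k\},\qquad Q_k:=\{t\}\cup\{w_j\mid j\le k\}.
\]
\end{definition}

\begin{lemma}\label{ladder}
Consider an intuitionistic valuation on $\Lambda$.
\begin{enumerate}[(i)]
\item If $(p,q)$ has the value $(P_k,Q_k)$, then $(p^+,q^+)$ has the value $(P_{k+1},Q_{k+1})$, and $\nu(p,q)$ is false exactly at the points $w_i$ with $i\ge k+4$.
\item If $\nu(p,q)$ is false at some point, then $(p,q)$ has the value $(P_k,Q_k)$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify formulas with their values.

(i) We have $p\setminus q=\{w_{k+1}\}$. So $p^+$ is the set of points that do not see $w_{k+1}$, which is $P_{k+1}$. Clearly $q^+=Q_{k+1}$. Furthermore, $q\setminus p=\{w_k\}$ and $p^+\setminus q^+=\{w_{k+2}\}$. Hence $\nu(p,q)$ is false exactly at the points that see all of $w_k$, $w_{k+1}$ and $w_{k+2}$.

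(ii) The sets $q\setminus p$, $p\setminus q$ and $p^+\setminus q^+$ are nonempty. In particular $p$ and $q$ both contain $t$, so none of the three sets does. Let $w_k$, $w_i$ and $w_l$ be arbitrary members of them, in this order.

The points $w_k$ and $w_i$ are incomparable, so $|i-k|=1$. The point $w_l$ does not see $w_i$, since $w_l\in p^+$, and $w_i$ does not see $w_l$, since $w_l\notin p$. So $|l-i|=1$. As $w_l\notin q$, we have $l\ne k$ and $l\ne k-2$. Therefore $i=k+1$ and $l=k+2$.

Since the members were arbitrary, the three sets are singletons. The upset $p$ contains $w_{k+1}$ but not $w_k$, so $p=P_k$. Finally, $q=(p\setminus\{w_{k+1}\})\cup\{w_k\}=Q_k$.
\end{proof}

\begin{definition}
Let $\Lambda'=\{t',w'_0,\dots,w'_{n+4}\}$ be a disjoint copy of the corresponding upset of $\Lambda$. The frame $\F_n$ consists of $\Lambda$, $\Lambda'$, pairwise incomparable points $z_0,\dots,z_n$, and a root $o$ that sees everything. The point $z_k$ sees itself, $t$, $t'$, and the points $w_j$ and $w'_j$ with $j\le k+4$.
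\end{definition}

We use the names $P_k$ and $Q_k$ also for the copies of these sets in $\Lambda'$. Since $\Lambda'$ is isomorphic to an upset of $\Lambda$, Lemma \ref{ladder} applies to its points too. The next lemma shows that $\alpha$ can fail on $\F_n$ in only one way.

\begin{lemma}\label{axiomL}
If $\alpha$ is false at some point of $\F_n$ under an intuitionistic valuation, then $q$ is true at $w_n$ and false at $w_{n+1}$.
\end{lemma}
\begin{proof}
Let $u$ be a point at which $\lambda(p^+,q^+)$ is true, while $\lambda(p,q)$ and $\rho$ are false. As $\rho$ is false, $u$ sees a point $v\ne u$ at which $\omega$ is false. Every point sees one of the two maximal points $t$ and $t'$. Hence $r$ is true at exactly one of these, and $v$ sees both. It follows that $u=o$. It also follows that the values of $\neg r$ and $\neg\neg r$ are $\Lambda$ and $\Lambda'$, in some order.

Since $\lambda(p,q)$ is false at $o$, there is a point $z$ with two properties:
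\begin{itemize}
\item in each of $\Lambda$ and $\Lambda'$ it sees a point falsifying $\nu(p,q)$;
\item in neither of them does it see a point falsifying $\nu(p^+,q^+)$.
\end{itemize}
By Lemma \ref{ladder}, $(p,q)$ has a value $(P_k,Q_k)$ on $\Lambda$ and a value $(P_{k'},Q_{k'})$ on $\Lambda'$. Moreover, $\nu(p^+,q^+)$ is false at $w_{k+5}$, so $z\ne o$. Thus $z=z_l$ for some $l\le n$. The first property gives $l\ge k,k'$, and the second gives $l\le k,k'$. Hence $k=k'=l$.

If $k<n$, then $(p^+,q^+)$ has the value $(P_{k+1},Q_{k+1})$ on both $\Lambda$ and $\Lambda'$. By Lemma \ref{ladder}, $\lambda(p^+,q^+)$ is then false at $z_{k+1}$, although it is true at $o$. This is impossible. So $k=n$, and $q$ has the value $Q_n$ on $\Lambda$.
\end{proof}

Let $\mathcal{N}_n$ be the intuitionistic model on $\F_n$ with the following valuation.
\begin{itemize}
\item The variable $r$ is true exactly on $\Lambda'$, and $s$ is true everywhere except at $o$.
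\item The variables $p_0$ and $q_0$ are true exactly on the two copies of $P_0$ and $Q_0$, respectively.
\item For $1\le k\le n+1$, the variables $p_k$ and $q_k$ are true exactly on the copies of $P_k$ and $Q_k$ in $\Lambda'$.
\end{itemize}
All other variables are false everywhere. Thus the variables provide names for the levels of $\Lambda'$, but not for those of $\Lambda$.

\begin{lemma}\label{falseL}
The formula $\sigma_n$ is false at $o$ in $\mathcal{N}_n$.
\end{lemma}
\begin{proof}
The value of $\neg\neg r$ is $\Lambda'$. By Lemma \ref{ladder}(i), the equivalences in $\delta_n$ hold on $\Lambda'$. So does $\nu(p_{n+1},q_{n+1})$, because $\Lambda'$ has no point $w'_i$ with $i\ge n+5$. Hence $\delta_n$ is true at $o$. By the same lemma, $\lambda(p_0,q_0)$ is false at $z_0$, and hence at $o$. Finally, $\rho$ is false at $o$, since $s$ is false at $o$, and at $z_0$ the variable $s$ is true while $\omega$ is false.
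\end{proof}

\subsection{Winning strategies on the ladder}

We now regard $\mathcal{N}_n$ as a model for the modal language, with arbitrary modal formulas allowed.

\begin{lemma}\label{defenceL}
If $n\ge3j+2$, then $w_n$ and $w_{n+1}$ agree in $\mathcal{N}_n$ on all modal formulas with fewer than $2^j$ leaves.
\end{lemma}
\begin{proof}
We work in the generated submodel $\Lambda$. Let $u\sim_jv$ if $u=v$ or both points belong to $\{w_i\mid i\ge3j+2\}$. All points $w_i$ with $i\ge2$ satisfy the same variables. By Theorem \ref{criterion}, it suffices to show for each $j$ that the following pairs and their mirror images form a $\sim_j$-defence, where $h=3j+5$:
\begin{enumerate}[(a)]
\item $(\{u\},\{u\})$, where $u\in\Lambda$;
\item $(\{w_i\},\{w_l\})$, where $i,l\ge h$;
\item $(\{w_i\},\{w_l,w_{h-3}\})$, where $i\ge h-1$ and $l\ge h$.
\end{enumerate}
Only (D3) needs an argument, and for kind (a) it is trivial.

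Suppose that in a pair of kind (b) or (c) a successor $u$ of $w_i$ is selected. If $w_l$ sees $u$, we pass to $(\{u\},\{u\})$. Otherwise $u=w_{i'}$ with $i'\ge l-1\ge h-1$. Since $w_l$ sees both itself and $w_{h-3}$, we obtain a pair of kind (c).

Suppose that in a pair of kind (c) successors of $w_l$ and $w_{h-3}$ are selected, and let $u$ be the one selected for $w_{h-3}$. As $i\ge h-1$, the point $w_i$ sees $w_{h-3}$, and hence it sees $u$. We pass to $(\{u\},\{u\})$.
\end{proof}

\begin{theorem}\label{lowerL}
Every $L$-Frege proof of $\sigma_n$ contains a formula with at least $2^{\lfloor(n-2)/3\rfloor}$ leaves. The same holds for Frege proofs of $\Tr(\sigma_n)$ in $\Sfour\oplus\Tr(\alpha)$ and in $\Grz\oplus\Tr(\alpha)$.
\end{theorem}
\begin{proof}
Put $j=\lfloor(n-2)/3\rfloor$, and consider a proof in which all lines have fewer than $2^j$ leaves. By Lemma \ref{falseL}, it suffices to show that all its lines are true at all points of $\mathcal{N}_n$. The rules preserve this property. The axioms of $\IPC$, $\Sfour$ and $\Grz$ are valid on $\F_n$, which has no infinite strictly ascending chain. It remains to consider the instances of $\alpha$ and $\Tr(\alpha)$.

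An instance of $\alpha$ has the same value as $\alpha$ has under the intuitionistic valuation that gives each variable the value of the formula substituted for it. Let $\psi$ be the formula substituted for $q$. If the instance is false somewhere, then by Lemma \ref{axiomL} the points $w_n$ and $w_{n+1}$ disagree on $\Tr(\psi)$. Since $\lf(\Tr(\psi))=\lf(\psi)<2^j$, this contradicts Lemma \ref{defenceL}.

Similarly, an instance of $\Tr(\alpha)$ has the same value as $\alpha$ has under the valuation that gives each variable the value of $\bo\psi$, where $\psi$ is the modal formula substituted for it. These values are upsets, and $\lf(\bo\psi)<2^j$. So Lemmas \ref{axiomL} and \ref{defenceL} again show that the instance is true everywhere.
\end{proof}

By Lemma \ref{upperL}, the formulas $\sigma_n$ and $\Tr(\sigma_n)$ have extended Frege proofs of polynomial size. By Theorem \ref{lowerL}, their Frege proofs have size $2^{\Omega(n)}$. This gives our second separation.

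\begin{corollary}
There is a finitely axiomatized superintuitionistic logic for which extended Frege is exponentially more succinct than Frege. The same is true of its least and greatest modal companions, which are finitely axiomatized normal extensions of $\Sfour$ and $\Grz$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{adlerimmerman} M.~Adler and N.~Immerman, An $n!$ lower bound on formula size, \emph{ACM Transactions on Computational Logic} 4 (2003), 296--314.

\bibitem{bks} C.~Berkholz, D.~Kuske and C.~Schwarz, Boolean basis, formula size, and number of modal operators, \emph{Logical Methods in Computer Science} 21(3) (2025).

\bibitem{cz} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{cookreckhow} S.~A.~Cook and R.~A.~Reckhow, The relative efficiency of propositional proof systems, \emph{Journal of Symbolic Logic} 44 (1979), 36--50.

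\bibitem{figueira} S.~Figueira and D.~Gor\'{\i}n, On the size of shortest modal descriptions, in \emph{Advances in Modal Logic} 8, 2010.

\bibitem{french} T.~French, W.~van der Hoek, P.~Iliev and B.~Kooi, On the succinctness of some modal logics, \emph{Artificial Intelligence} 197 (2013), 56--85.

\bibitem{gabbayshehtman} D.~Gabbay and V.~Shehtman, Products of modal logics, part 1, \emph{Logic Journal of the IGPL} 6 (1998), 73--146.

\bibitem{gjl} S.~G\"oller, J.~C.~Jung and M.~Lohrey, The complexity of decomposing modal and first-order theories, \emph{ACM Transactions on Computational Logic} 16 (2015).

\bibitem{hellavaananen} L.~Hella and J.~V\"a\"an\"anen, The size of a formula as a measure of complexity, in \emph{Logic Without Borders}, De Gruyter, 2015.

\bibitem{hellavilander} L.~Hella and M.~Vilander, The succinctness of first-order logic over modal logic via a formula size game, in \emph{Advances in Modal Logic} 11, 2016.

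\bibitem{hrubesmodal} P.~Hrube\v{s}, Lower bounds for modal logics, \emph{Journal of Symbolic Logic} 72 (2007), 941--958.

\bibitem{hrubesint} P.~Hrube\v{s}, A lower bound for intuitionistic logic, \emph{Annals of Pure and Applied Logic} 146 (2007), 72--90.

\bibitem{hrubes} P.~Hrube\v{s}, On lengths of proofs in non-classical logics, \emph{Annals of Pure and Applied Logic} 157 (2009), 194--205.

\bibitem{jalali} R.~Jalali, Proof complexity of substructural logics, \emph{Annals of Pure and Applied Logic} 172 (2021).

\bibitem{jerabek} E.~Je\v{r}\'abek, Substitution Frege and extended Frege proof systems in non-classical logics, \emph{Annals of Pure and Applied Logic} 159 (2009), 1--48.

\bibitem{krajicek} J.~Kraj\'{\i}\v{c}ek, \emph{Proof Complexity}, Cambridge University Press, 2019.

\bibitem{nishimura} I.~Nishimura, On formulas of one variable in intuitionistic propositional calculus, \emph{Journal of Symbolic Logic} 25 (1960), 327--331.

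\bibitem{pfau} S.~Pfau, Boolean basis and succinctness of modal logic and computation tree logic via Hella-Vilander games, arXiv:2611.41525, 2026.

\end{thebibliography}

\end{document}
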